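\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\D}{\mathcal D}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\left<#1,#2\right>}
\newcommand{\eps}{\varepsilon}
\newcommand{\sD}{\mathsf D}
\newcommand{\sL}{\mathsf L}

\begin{document}

\title[Sharp Bishop inequality on Sasakian manifolds]{The sharp Bishop inequality on Sasakian manifolds with non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a sub-Riemannian ball in a complete Sasakian manifold with non-negative Tanaka-Webster Ricci curvature has at most the volume of the Heisenberg ball of the same radius, and that equality forces the ball to be flat. Above dimension three, this was known under separate sign conditions on two partial traces of the curvature.
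\end{abstract}

\maketitle

\section{Introduction}

Bishop's volume comparison theorem requires nothing but a lower bound on the Ricci curvature. Its sharp sub-Riemannian counterparts have required more, except in dimension three. In this paper, we show that the Ricci curvature is enough to compare a Sasakian manifold with the Heisenberg group.

Let $(M,\bJ,v_0,\alpha_0,\ip{\cdot}{\cdot})$ be a connected complete Sasakian manifold of dimension $2n+1$, with the sub-Riemannian structure on $\D=\ker\alpha_0$. We write $\eta$ for the Riemannian volume and $B_{x_0}(R)$ for the sub-Riemannian ball. The same objects on the Heisenberg group are $\eta_0$ and $B_0(R)$. For a unit vector $v$ in $\D$, the Tanaka-Webster Ricci curvature is
\begin{equation}\label{ric}
\Ric^*(v,v)=\ip{\Rm^*(\bJ v,v)v}{\bJ v}+\sum_{i=1}^{2n-2}\ip{\Rm^*(w_i,v)v}{w_i},
\end{equation}
where the $w_i$ form an orthonormal basis of $\{v_0,v,\bJ v\}^\perp$.

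\begin{thm}\label{main}
Assume that $\Ric^*\geq0$. Then, for all $x_0\in M$ and $R>0$,
\[
\eta(B_{x_0}(R))\leq\eta_0(B_0(R)).
\]
If equality holds for some $R$, then $\Rm^*=0$ on $B_{x_0}(R)$. If it holds for all $R$, then $M$ is the Heisenberg group.
\end{thm}

For $n=1$, the inequality and the flatness are due to Agrachev and Lee \cite{AL}, after earlier work in \cite{Hu,ChYa}. From now on, $n\geq 2$. Lee and Li \cite{LL} proved the inequality when each of the two terms in (\ref{ric}) is non-negative. Splittings of this kind also underlie the comparison results of \cite{LLZ,BMR} and the sharp Sasakian results of \cite{BGKT}. Under $\Ric^*\geq 0$ alone, volume doubling \cite{BBG} and a measure contraction property \cite{Le} are known, with constants that are not those of the model. A bound $\eta(B_{x_0}(R))\leq C_nR^{2n+2}$ with some constant follows from the Riemannian theorem after rescaling the Reeb direction. Volume comparison for $n\geq2$ is singled out as an open question in \cite{CMRW}.

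The two terms in (\ref{ric}) enter the Jacobian of the exponential map with different weights, so this Jacobian cannot be compared with the model one geodesic at a time. We use instead the following Laplacian comparison theorem, which mixes horizontal and vertical second derivatives. Let $d$ be the sub-Riemannian distance from $x_0$, and put
\[
N=2n,\quad u=\tfrac12d^2,\quad P=\nabla_Hu,\quad \lambda=v_0u,\quad\theta=\tfrac12\lambda,\quad C=v_0\lambda .
\]

\begin{thm}\label{lap}
Assume that $\Ric^*\geq0$. At almost every point, $|\lambda|<2\pi$ and
\begin{equation}\label{lapineq}
\sigma^2\Delta_Hu-2\sigma\ip{v}{\nabla_H\lambda}+|v|^2C\leq N\sigma^2\theta\cot\theta+\Lambda|v-\sigma w|^2
\end{equation}
for all $\sigma\in\Real$ and $v\in\D$, where
\[
w=\frac12\Big(\bJ P+\frac{1-\theta\cot\theta}{\theta}P\Big),\qquad \Lambda=\frac{2N\theta^2}{u(1-\theta\cot\theta)}.
\]
\end{thm}

Inequality (\ref{lapineq}) says that a quadratic form is non-negative. Its determinant contains the expression $C\Delta_Hu-|\nabla_H\lambda|^2$, which is a divergence. Integrating the determinant against a suitable weight, we bound the volume of a ball by an integral of the positive part $C_+$. Unlike the volume, the measure $C_+\eta$ does obey a pointwise Bishop inequality under the Ricci bound. The main difficulty is to choose weights for which the cut locus contributes with the right sign. We do not prove that the volume ratio is monotone, and we do not treat the curved models.

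Section \ref{Sasakian} fixes the conventions and gives the second variation formula. Theorem \ref{lap} is proved in section \ref{Laplace}, and the estimate for $C_+\eta$ in section \ref{Jacobian}. In section \ref{cut}, we integrate by parts across the cut locus. The weights are constructed in section \ref{weights}. Section \ref{volume} treats the model case and completes the proof of Theorem \ref{main}. Some polynomial inequalities are checked in the appendix.

\section{Sasakian manifolds and sub-Riemannian geodesics}\label{Sasakian}

We use the normalization of \cite{LL}; see \cite{Bl} for background. The Tanaka-Webster connection, denoted here by $\nabla$, makes the metric, $\bJ$ and $v_0$ parallel. Its torsion is $(X,Y)\mapsto-\ip{\bJ X}{Y}v_0$. Its curvature satisfies $\Rm^*(v_0,\cdot)=0$ and has the K\"ahler symmetries on $\D$. The flow of $v_0$ preserves the whole structure. For any smooth function $f$,
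\begin{equation}\label{basic}
[v_0,\nabla_Hf]=\nabla_H(v_0f),\qquad \dv(\bJ\nabla_Hf)=-n\,v_0f .
\end{equation}

A covector $p=(p^h,\lambda)\in\D_{x_0}\times\Real$ determines the geodesic $\gamma_p$ with $\gamma_p'(0)=p^h$ and $\gamma_p''=\lambda\bJ\gamma_p'$. Let $E(p)=\gamma_p(1)$. A contact structure has no non-trivial abnormal minimizers, so the following facts hold \cite{CaRi,FiRi,BaRi}.
\begin{enumerate}
\item The function $u$ is locally semiconcave in charts on $M\setminus\{x_0\}$.
\item There is an open set $U$ of covectors, with $\tau U\subset U$ for $0<\tau\leq1$, which $E$ maps diffeomorphically onto an open set $O$ of full measure. For $p\in U$, the curve $\gamma_p|_{[0,1]}$ is minimizing, and $u$ is smooth near $E(p)$, with $P=\gamma_p'(1)$ and $v_0u=\lambda$ there.
\end{enumerate}
Applying $v_0$ twice to $|P|^2=2u$, we get on $O$
\begin{equation}\label{transport}
P\lambda=\lambda,\qquad PC=C-|\nabla_H\lambda|^2 .
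\end{equation}

Along $\gamma=\gamma_p$, we identify the spaces $\D_{\gamma(\tau)}$ by parallel transport. The next lemma is an index lemma of the type used in \cite{BGKT}.

\begin{lem}\label{index}
Let $p\in U$ and let $Z:[0,1]\to\D_{E(p)}$ be Lipschitz, with $Z(0)=0$. Put $Y=e^{\theta(\tau-1)\bJ}Z$, $\zeta=\bJ e^{\theta(\tau-1)\bJ}P$, and $X=Z(1)-\big(\int_0^1\ip{\zeta}{Z}\big)v_0$. Then
\[
\nabla^2u(X,X)\leq\int_0^1\Big(|Z'|^2-\theta^2|Z|^2-\ip{\Rm^*(Y,\gamma')\gamma'}{Y}\Big)d\tau .
\]
\end{lem}

\begin{proof}
We may assume that $Z$ is smooth. Choose a variation $\Gamma(\tau,r)$ of $\gamma$ that fixes $x_0$ and has variation field $Y-\big(\int_0^\tau\ip{\bJ\gamma'}{Y}\big)v_0$. This field equals $X$ at $\tau=1$. The curves are horizontal to first order in $r$, and a second order correction by the flow of $v_0$ makes them horizontal. Then $\partial_\tau\alpha_0(\partial_r\Gamma)=-\ip{\bJ\partial_\tau\Gamma}{\partial_r\Gamma}$. So $X_2=\nabla_r\partial_r\Gamma|_{r=0}$ satisfies
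\[
\partial_\tau\alpha_0(X_2)=-\ip{\bJ Y'}{Y}-\ip{\bJ\gamma'}{X_2}.
\]
The second derivative of the energy $\frac12\int|\partial_\tau\Gamma|^2$ at $r=0$ is
\[
\int_0^1\Big(|Y'|^2-\ip{\Rm^*(Y,\gamma')\gamma'}{Y}+\ip{X_2'}{\gamma'}\Big)d\tau .
\]
By parts, the last term contributes $du(X_2(1))+\lambda\int\ip{\bJ Y'}{Y}$. The energy is at least $u(\Gamma(1,r))$, with equality at $r=0$. Finally, $|Y'|^2+\lambda\ip{\bJ Y'}{Y}=|Z'|^2-\theta^2|Z|^2$.
\end{proof}

The following even functions of $\theta$ will be used throughout:
\[
S=\frac{\sin\theta}{\theta},\quad x=1-\theta\cot\theta,\quad\varpi=\frac{\theta^2}{x},\quad\omega=3-\varpi,\quad\beta=\frac{S^2}{\varpi}.
\]
The functions $\varpi$, $\beta$ and $x\beta$ are smooth and non-negative on $[-\pi,\pi]$. With $\vartheta=\theta\partial_\theta$,
\[
\vartheta S=-xS,\quad S^{-2}=\theta^2+(1-x)^2,\quad \vartheta x+x=\theta^2+x^2,\quad\vartheta\omega+3\omega=\theta^2+\omega^2 .
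\]
The last two equations show that the Taylor series of $x$ and $\omega$ in $\theta^2$ have non-negative coefficients. Hence $\varpi$ is concave on $[-\pi,\pi]$, and for $|\theta|<\pi$
\begin{equation}\label{series}
x\geq\frac{\theta^2}{3}+\frac{\theta^4}{45},\qquad\omega\geq\frac{\theta^2}{5}+\frac{\theta^4}{175},\qquad \omega\leq\frac{3x}{5}.
\end{equation}
The third bound holds because $\varpi\omega=\theta^2-\vartheta\omega\leq\frac35\theta^2$.

\section{Laplacian comparison theorem}\label{Laplace}

\begin{proof}[Proof of Theorem \ref{lap}]
Fix a point of $O$ and a $\bJ$-invariant four-dimensional subspace $V\subset\D$ containing $P$. Identify $V$ isometrically with the quaternions so that $\bJ$ is left multiplication by $i$ and $P$ is the real number $d$. Then $\zeta=d\,ie^{i\theta(\tau-1)}$.

Let $m$ be a smooth quaternion valued function with $m(0)=0$ and $m(1)=\sigma\in\Real$. Take an orthonormal basis $e_1,\dots,e_N$ of $\D$ whose first four vectors span $V$. Put $Z_k=me_k$ for $k\leq4$ and $Z_k=|m|e_k$ for $k>4$. The corresponding fields satisfy $\sum_kY_k\otimes Y_k=|m|^2\mathrm{Id}$, so their curvature terms add up to $|m|^2\Ric^*(\gamma',\gamma')\geq0$. Summing Lemma \ref{index} over $k$ and using $\big||m|'\big|\leq|m'|$, we obtain
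\begin{equation}\label{quat}
\sigma^2\Delta_Hu-2\sigma\ip{v}{\nabla_H\lambda}+|v|^2C\leq N\int_0^1\big(|m'|^2-\theta^2|m|^2\big),
\end{equation}
where $v=\int_0^1\bar m\zeta\in V$.

The choice $m=\sin\pi\tau$ shows that $C<0$ wherever $|\lambda|>2\pi$. By Fubini's theorem, the Reeb orbit of almost every point avoids $x_0$ and lies in $O$ at almost every time. Along such an orbit $u$ is locally semiconcave, so $(\lambda-2\pi)_+$ is non-increasing. If $\lambda>2\pi$ at some time, then $\lambda>2\pi$ at all earlier times, and $u$ becomes negative in the past. This is impossible. The case $\lambda<-2\pi$ is symmetric. By (\ref{transport}), the set $\{|\lambda|=2\pi\}\cap O$ is a hypersurface. Thus $|\lambda|<2\pi$ almost everywhere.

Now let $|\theta|<\pi$. Given $v\in\D$, choose $V$ containing $v$. Put
\[
m_0=\frac{\sin\theta\tau}{\sin\theta},\qquad y=-\frac{d}{2\theta}\big(\tau e^{i\theta(\tau-1)}-m_0\big),
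\]
with the limiting values if $\theta=0$. Then $-y''-\theta^2y=\zeta$ and $y(0)=y(1)=0$. Direct integration gives
\begin{gather*}
\int_0^1m_0\zeta=w,\qquad\int_0^1(m_0'^2-\theta^2m_0^2)=\theta\cot\theta,\\
\int_0^1\bar y\zeta=\int_0^1(|y'|^2-\theta^2|y|^2)=\frac{u}{2\varpi}.
\end{gather*}
Take $m=\sigma m_0+y\kappa$, where $\kappa$ is the quaternion with $\bar\kappa=\frac{2\varpi}{u}(v-\sigma w)$. Then $\int\bar m\zeta=v$. The cross term on the right of (\ref{quat}) vanishes, since $m_0''+\theta^2m_0=0$ and $y$ vanishes at both ends. This gives (\ref{lapineq}).
\end{proof}

Put $\Theta=N(1-x)+\Lambda|w|^2$. The right side of (\ref{lapineq}) equals $\Theta\sigma^2-2\sigma\ip{v}{\Lambda w}+\Lambda|v|^2$, and its coefficients
\begin{equation}\label{coef}
\Theta=N(1+\varpi),\qquad\Lambda w=\frac Nu(\theta P+\varpi\bJ P),\qquad\Lambda=\frac{2N\varpi}{u}
\end{equation}
are smooth up to $|\theta|=\pi$. Theorem \ref{lap} implies that the two quantities
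\begin{align*}
D&=N(1-x)-\Delta_Hu+2\ip{w}{\nabla_H\lambda}-|w|^2C,\\
\mathfrak D&=(\Lambda-C)(\Theta-\Delta_Hu)-|\nabla_H\lambda-\Lambda w|^2=(\Lambda-C)D-|\nabla_H\lambda-Cw|^2
\end{align*}
are non-negative almost everywhere.

\section{A Jacobian estimate}\label{Jacobian}

\begin{lem}\label{jac}
Assume that $\Ric^*\geq0$. Let $p\in U$ satisfy $|\lambda|<2\pi$ and $C(E(p))>0$. Then
\[
C(E(p))\,|\det dE(p)|\leq S^N .
\]
If equality holds, then $\Rm^*(\cdot,\gamma_p')\gamma_p'=0$ along $\gamma_p|_{[0,1]}$.
\end{lem}

\begin{proof}
A variation $(\dot p^h,\dot\lambda)$ of $p$ produces the field $Y-\big(\int_0^\tau\ip{\bJ\gamma'}{Y}\big)v_0$, where
\begin{equation}\label{jacobi}
Y''+\Rm^*(Y,\gamma')\gamma'=\lambda\bJ Y'+\dot\lambda\bJ\gamma',\qquad Y(0)=0,\quad Y'(0)=\dot p^h .
\end{equation}
For $\dot\lambda=0$, write $Y=e^{\theta\tau\bJ}A(\tau)\dot p^h$. Then $A''+(\theta^2+\mathcal R)A=0$, $A(0)=0$ and $A'(0)=I$. Here $\mathcal R$ is symmetric and conjugate to $\Rm^*(\cdot,\gamma')\gamma'$, so it has non-negative trace.

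The number $C=v_0\lambda$ is the last diagonal entry of $dE^{-1}$. By Cramer's rule,
\[
C(\gamma(\tau))\det dE(\tau p)=\tau^{-N}\det A(\tau).
\]
By (\ref{transport}), the function $C(\gamma(\tau))/\tau$ is non-increasing, so it is positive on $(0,1]$. Hence $A$ is invertible there. Bishop's classical argument now applies. The function $\phi=(\det A)^{1/N}$ satisfies $\phi''+\theta^2\phi\leq0$, so $\phi(1)\leq S$. Equality forces $A'A^{-1}$ to be scalar and $\mathcal R$ to be trace free. Then $\mathcal R=0$.
\end{proof}

\section{Integration by parts across the cut locus}\label{cut}

Let $F,G,W$ be non-negative functions of $(u,\lambda)\in(0,\infty)\times[-2\pi,2\pi]$. Define
\[
a=G+\Lambda F,\qquad b=\int_0^\lambda a\,d\lambda,\qquad c=\int_0^\lambda\big(W+2uF_u+G|w|^2+\Theta F\big)d\lambda,
\]
where $|w|^2=\frac u2(1+x/\varpi)$, and
\[
\mathcal A=\lambda^2F_u+2ua_u+\vartheta a+\big(N-(N-2)x\big)a+n\lambda b+\lambda c_u .
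\]
Consider the vector fields
\[
\mathcal Y=CP-(P\lambda)v_0,\qquad\mathcal Z=F\mathcal Y-aP+b\bJ P-cv_0 .
\]
For any smooth function in place of $u$, (\ref{basic}) gives
\begin{equation}\label{minor}
\dv(F\mathcal Y)=F\big(C\Delta_Hu-|\nabla_H\lambda|^2\big)+F_u\big(|P|^2C-\lambda P\lambda\big).
\end{equation}
Together with (\ref{basic}) and (\ref{transport}), this yields on $O$ the identity
\begin{equation}\label{divZ}
\dv\mathcal Z=F\mathfrak D+GD-WC-\mathcal A .
\end{equation}

The contribution of the cut locus is governed by the following quantity. Given $u=t^2/2$ and $\theta_1,\theta_2\in[-\pi,\pi]$, evaluate all functions at $\theta_s=s\theta_1+(1-s)\theta_2$ and put
\[
\Sigma=\int_0^1\Big[s(1-s)\Big(a_{\theta\theta}+(3+\vartheta)\Big(\frac{8NF}{t^2}+4F_u\Big)\Big)+\frac G2\Big(1+\frac x\varpi\Big)+\frac{2W}{t^2}\Big]ds .
\]

\begin{prop}\label{parts}
Assume that $\Ric^*\geq0$. Suppose that $F$, $G/S^2$ and $W$ are smooth and vanish for large $u$, that $\mathcal A$ is bounded, and that $F,F_\lambda,c,ua=O(u^{1-n})$ as $u\to0$. If $\Sigma\geq0$ for all $u,\theta_1,\theta_2$, then
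\[
-\int_M\mathcal A\,d\eta\leq\int_OWC_+\,d\eta .
\]
\end{prop}

\begin{proof}
Work in a Darboux chart away from $x_0$. There $v_0$ is a coordinate field and $\eta$ is the Lebesgue measure. Fix a $v_0$-invariant orthonormal frame $e_k$ of $\D$. By semiconcavity, $du$ is a bounded function of bounded variation and the singular part of $\partial^2u$ is negative semidefinite. We use the structure theory and the chain rule for such functions \cite[Chapter 3]{AFP}. All approximate limits and traces of $du$ satisfy $|P|^2=2u$ and $|\lambda|\leq2\pi$.

\emph{Step 1: mollification.} Let a subscript $r$ denote convolution with a radial mollifier $\rho_r$, and let $P_r,\lambda_r,C_r$ be formed from $u_r$. Then $|\lambda_r|\leq2\pi$. For constant $\sigma$ and $v=\sum v_ke_k$, inequality (\ref{lapineq}) holds in the sense of measures. We claim that, uniformly as $r\to0$ and for $\sigma^2+|v|^2\leq1$,
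\begin{equation}\label{moll}
\sigma^2(\Theta_r-\Delta_Hu_r)+2\sigma\ip{v}{\nabla_H\lambda_r-(\Lambda w)_r}+|v|^2(\Lambda_r-C_r)\geq-o(1).
\end{equation}
First order terms commute with convolution up to $o(1)$. For the second order terms, write $\partial^2u=KI-\nu$ with $K$ constant and $\nu$ a non-negative matrix of measures. Let $X_k=\sigma e_k-v_kv_0$. If $|\xi-\xi'|\leq r$, then
\[
\nu(X_k(\xi),X_k(\xi))\geq(1-\sqrt r)\,\nu(X_k(\xi'),X_k(\xi'))-O(r^{3/2})\operatorname{tr}\nu .
\]
By (\ref{lapineq}), the measure $\sum_k\nu(X_k,X_k)$ is bounded below by a bounded function. Moreover $\rho_r*\operatorname{tr}\nu=O(1/r)$, since $u$ is Lipschitz. This proves (\ref{moll}).

Taking the determinant in (\ref{moll}), we get
\begin{multline}\label{linear}
C_r\Delta_Hu_r-|\nabla_H\lambda_r|^2\geq\Lambda_r\Delta_Hu_r+\Theta_rC_r-2\ip{(\Lambda w)_r}{\nabla_H\lambda_r}\\
-\Lambda_r\Theta_r+|(\Lambda w)_r|^2-o(1)(1+|\partial^2u_r|).
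\end{multline}
The last term tends to zero in $L^1$, and the others are affine in $\partial^2u_r$.

To pass to the limit, let $\mathbf u=(u,du,\Theta,\Lambda w,\Lambda)$ and let $\Psi$ be continuous. Then $\Psi(\mathbf u_r)\,\partial^2u_r$ converges weakly to $\widehat\Psi\,\partial^2u$, where $\widehat\Psi$ is Vol'pert's average. It equals $\Psi$ of the approximate limit of $\mathbf u$ off the jump set, and $\int_0^1\Psi(s\mathbf u_1+(1-s)\mathbf u_2)ds$ at a jump point with traces $\mathbf u_1,\mathbf u_2$. Indeed, $\rho_r*\Psi(\mathbf u_r)\to\widehat\Psi$ boundedly and $|\partial^2u|$-almost everywhere. At a jump point this holds because the mollified indicator of a half-space through that point is uniformly distributed under $\rho_r$.

In particular, $F\mathcal Y$ defines a vector valued measure that does not depend on the chart. By (\ref{minor}) and (\ref{linear}), its divergence is bounded below by a measure. Adding the divergence of the field $-aP+b\bJ P-cv_0$, which has bounded variation, we get a measure that bounds $\dv\mathcal Z$ from below. We examine its three parts.

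\emph{Step 2: the diffuse parts.} As in (\ref{divZ}), the absolutely continuous part is $GD-WC-\mathcal A\geq-WC_+-\mathcal A$. The chain rule applied to $|P|^2=2u$ shows that the Cantor part of $P\lambda$ vanishes. So the Cantor part of our measure is that of
\[
-G\sum_k\nabla^2u\big(e_k-\ip{w}{e_k}v_0,\,e_k-\ip{w}{e_k}v_0\big)-WC,
\]
whose coefficients extend continuously to $|\theta|=\pi$. It is non-negative.

\emph{Step 3: the jump part.} The jump part of $\partial^2u$ is $-(p_1-p_2)^{\otimes2}\mathfrak m$, where $p_k=(P_k,2\theta_k)$ are the traces and $\mathfrak m$ is a non-negative measure. Put $t=d$, $\delta=\theta_1-\theta_2$, $\varpi_s=s\varpi(\theta_1)+(1-s)\varpi(\theta_2)$, and
\[
2t^2h=|P_1-P_2|^2,\qquad t^2j=\ip{P_1-P_2}{\bJ P_1}=\ip{P_1-P_2}{\bJ P_2}.
\]
Then $0\leq h\leq2$ and $j^2\leq h(2-h)$. Below, integrals are over $s\in[0,1]$ and densities are taken with respect to $\mathfrak m$. We use repeatedly
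\begin{equation}\label{byparts}
\int(2s-1)H(\theta_s)=\delta\int s(1-s)H'(\theta_s).
\end{equation}
The field $-aP+b\bJ P-cv_0$ contributes
\[
t^2h\big(a(\theta_1)+a(\theta_2)\big)-2t^2\delta j\int a+4\delta^2\int c_\lambda .
\]
By (\ref{coef}), the right side of (\ref{linear}), multiplied by $F$, contributes
\[
-4N\int F\Big[\delta^2+\varpi_s(\delta^2-2\delta j+2h)-2\delta h\big(s\theta_1-(1-s)\theta_2\big)\Big].
\]
The vector $P_s=sP_1+(1-s)P_2$ satisfies $|P_s|^2=t^2(1-2s(1-s)h)$ and $\ip{P_s}{P_1-P_2}=(2s-1)t^2h$. So the last term of (\ref{minor}) contributes
\begin{equation}\label{timeterm}
-4t^2\delta^2\int F_u+4t^2h\delta^2\int s(1-s)(3+\vartheta)F_u .
\end{equation}
We add these, using $t^2a=t^2G+4N\varpi F$ and
\begin{gather*}
a(\theta_1)+a(\theta_2)-2\int a=\delta^2\int s(1-s)a_{\theta\theta},\\
s\theta_1-(1-s)\theta_2=(2s-1)\theta_s+2s(1-s)\delta .
\end{gather*}
The total is
\begin{multline*}
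(\delta^2-2\delta j+2h)\int\big(t^2G+4NF(\varpi-\varpi_s)\big)+\delta^2\int\Big(\frac{t^2Gx}{\varpi}+4W\Big)\\
+t^2h\delta^2\int s(1-s)\Big(a_{\theta\theta}+(3+\vartheta)\Big(\frac{8NF}{t^2}+4F_u\Big)\Big).
\end{multline*}
Concavity gives $\varpi(\theta_s)\geq\varpi_s$. The bound on $j$ gives $\delta^2-2\delta j+2h\geq h\delta^2/2$, and also $\delta^2\geq h\delta^2/2$. Hence the total is at least $t^2h\delta^2\Sigma\geq0$.

\emph{Step 4: the center.} Let $\chi(u)$ be a cutoff that vanishes for $u\leq\varrho$ and equals one for $u\geq2\varrho$, with $|\chi'|\leq2/\varrho$. Repeat the argument with $\chi F,\chi a,\chi b,\chi c$. The resulting field has compact support in $M\setminus\{x_0\}$, so its total divergence is zero. The new terms contain $\chi'$. By the growth assumptions, and by (\ref{timeterm}) with $\chi'F$ in place of $F_u$, they are bounded by a constant times
\[
\varrho^{-n}\eta(\{u\leq2\varrho\})+\varrho^{1-n}|C|(\{\varrho\leq u\leq2\varrho\}),
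\]
where $C$ is now regarded as a measure. The ball-box theorem gives $\eta(\{u\leq3\varrho\})=O(\varrho^{n+1})$. We have $C\leq(6N/u)\eta$ by (\ref{lapineq}), and $\int\chi_1(u)\,dC=-\int\chi_1'(u)\lambda\,d\eta$ for any bump function $\chi_1$. So $|C|(\{\varrho\leq u\leq2\varrho\})=O(\varrho^n)$. The new terms are therefore $O(\varrho)$, and we let $\varrho\to0$.
\end{proof}

\section{Construction of the weights}\label{weights}

Put $\eps=1/N\leq1/4$. For $0<t=\sqrt{2u}\leq1$, let $z=t^N$ and $q=1-z$. A dot denotes the derivative $z\partial_q=-\eps t\partial_t$, and $\sL\phi=\dot\phi+(1-2\eps)\phi$. Define
\[
f=\min\{\tfrac75q^2,q\},\qquad g=\tfrac76q^2-q^3,\qquad e=q-f,\qquad\varphi=f+gx .
\]
Let $I_1,I_2$ solve $\sL I_1=q$ and $\sL I_2=g$, with $I_1=I_2=0$ at $q=0$. They are bounded. Put
\begin{equation}\label{What}
\begin{split}
\widehat W={}&(\dot f-3\eps f-2q-g)+\big((1+\eps)(f+g)+\dot g-2q\big)x\\
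&+(\eps f+2q+g)\omega-(1+2\eps)g\theta^2+c_1I_1+c_2I_2,
\end{split}
\end{equation}
where $c_1=4+2\eps+(2-2\eps)(x-\omega)$ and $c_2=1+2x-(1-2\eps)\omega$. The weights are
\begin{equation}\label{FGW}
F=\frac{t^{2-N}\beta\varphi}{4N},\qquad G=t^{-N}eS^2,\qquad W=\frac{t^{2-N}\beta\widehat W}{4}
\end{equation}
for $t<1$, and zero for $t\geq1$. Then $a=t^{-N}S^2(q+gx)$ and $F_u=-\frac14t^{-N}\beta\sL\varphi$.

Define an operator $\sD$ on functions of $\theta$ by $(\theta\beta\Phi)'=\beta\sD\Phi$. The formulas of section \ref{Sasakian} give
\begin{gather*}
\sD1=\varpi-2-x,\qquad\sD x=2\theta^2-3x,\qquad\sD\varpi=\varpi-2\theta^2,\\
(S^2)''=\beta(4+2x-2\varpi),\qquad(xS^2)''=\beta(2+4x-4\theta^2),\\
1-S^2=\theta^2\beta(\varpi+x-2),\qquad \vartheta(\beta\Phi)=\beta(\sD-1)\Phi .
\end{gather*}
The proof of the next lemma is in the appendix.

\begin{lem}\label{poly}
Let $0<q<1$. Then $\widehat W>0$ for $|\theta|<\pi$. Moreover, there are a number $\mu\geq0$ and a function $\underline W=w_0+w_1x+w_2\omega\leq\widehat W$, with $w_k$ independent of $\theta$, such that $Q=e(\varpi+x)+\underline W$ and
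\[
\mathcal P=q(4+2x-2\varpi)+g(2+4x-4\theta^2)+(\sD+2)\big((2-\sL)\varphi+Q\big)
\]
satisfy
\begin{equation}\label{PQ}
\mathcal P\geq\mu(4-\varpi-x),\qquad(1-\sD)Q\geq2\mu x .
\end{equation}
\end{lem}

\begin{prop}\label{cert}
For the weights (\ref{FGW}), the functions $F,a,b,c$ are locally Lipschitz in $u$. For almost every $u$, we have $\Sigma\geq0$ and $\mathcal A=-N\mathbf 1_{\{t<1\}}$.
\end{prop}

\begin{proof}
Let $t<1$ and write $c_\lambda=\frac14t^{2-N}\beta\hat c$. By the definition of $c$ and (\ref{What}),
\begin{align*}
\hat c&=\widehat W-\sL\varphi+e(\varpi+x)+(1+\varpi)\varphi\\
&=-\eps\sD\varphi+q(4-\varpi-x)+g(2-\varpi+x)+c_1I_1+c_2I_2 .
\end{align*}
This is Lipschitz in $t$ away from $t=0$ and vanishes at $t=1$, which proves the first claim. Next,
\[
\frac{\mathcal A+N}{\lambda}=\lambda F_u+nb+c_u+\tfrac12t^{-N}\theta\beta\Phi,
\]
where $\Phi=(Nz+g)(\varpi+x)-(2Nz+Nq+N\dot g+g)-Ngx$. The right side vanishes at $\lambda=0$. Its $\lambda$-derivative is $\frac N4t^{-N}\beta$ times
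\[
2(q\varpi+g\theta^2)+\eps\sD\Phi-\sL(\hat c+\eps\sD\varphi).
\]
This is zero, because both $2(q\varpi+g\theta^2)+\eps\sD\Phi$ and $\sL(\hat c+\eps\sD\varphi)$ equal
\[
z(4-\varpi-x)+q(2+\varpi+x)+\dot g(2-\varpi+x)+g(3x+2\eps-2\eps x).
\]
Thus $\mathcal A=-N$.

It remains to estimate $\Sigma$. All weights are even in $\theta$, so we may assume that $\bar\theta=\frac12(\theta_1+\theta_2)\geq0$, and by continuity that $\theta_1>\theta_2$. For any smooth function $H$, integration by parts gives
\[
\frac12\int_0^1H(\theta_s)\,ds=\int_0^1s(1-s)\big((3+\vartheta)H-\bar\theta H'\big)(\theta_s)\,ds .
\]
We apply this to $H=\beta Q$. Since $\underline W\leq\widehat W$ and $\big((1-S^2)/\theta\big)'=\beta(4-\varpi-x)$,
\[
t^N\Sigma\geq\int_0^1s(1-s)\big(\beta\mathcal P-\bar\theta(\beta Q)'\big)ds\geq\int_0^1s(1-s)\Pi'(\theta_s)\,ds,
\]
where $\Pi=\mu(1-S^2)/\theta-\bar\theta\beta Q$. By (\ref{byparts}), it suffices to show that $\Pi(\theta_+)\geq\Pi(\theta_-)$ whenever $\theta_+\geq\theta_-$ and $\theta_++\theta_-=2\bar\theta$.

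By (\ref{PQ}), the even function $\beta Q$ is non-increasing on $[0,\pi]$. If $\theta_-\leq0$, the claim follows from this, from $|\theta_-|\leq\theta_+$, and from the sign of $(1-S^2)/\theta$. If $\theta_->0$, then $\bar\theta\geq\theta/2$ on $[\theta_-,\theta_+]$. There, by (\ref{PQ}),
\[
\Pi'\geq\mu\beta(4-\varpi-x)+\tfrac12\beta(1-\sD)Q\geq\mu\beta(4-\varpi)\geq0 .\qedhere
\]
\end{proof}

\section{The model case and the volume estimate}\label{volume}

For $r>0$, rescale the weights (\ref{FGW}) to
\[
F^r=r^2F(u/r^2,\lambda),\qquad G^r=G(u/r^2,\lambda),\qquad W^r=r^2W(u/r^2,\lambda).
\]
They satisfy $\Sigma\geq0$ and $\mathcal A=-N\mathbf 1_{\{d<r\}}$. Let $U_0=\{p^h\neq0,\ |\lambda|<2\pi\}$. On $U_0$, we evaluate $W^r$ at $(|p^h|^2/2,\lambda)$.

\begin{lem}\label{model}
$N\eta_0(B_0(R))=\int_{U_0}W^RS^N\,dp$.
\end{lem}

\begin{proof}
On the Heisenberg group $\mathbb C^n\times\Real$, with coordinates $(y,y_0)$ and $v_0=\partial_{y_0}$, we have $U=U_0$ and $O=\{y\neq0\}$. The explicit geodesics (see \cite{LL}) give $|y|=S\,d$ and
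\[
u=\max_{|\lambda|<2\pi}\big(\lambda y_0+\tfrac12|y|^2\,\theta\cot\theta\big).
\]
Differentiating, we find
\[
C=2\varpi/u,\qquad \nabla_H\lambda=Cw,\qquad \Delta_Hu=N\theta\cot\theta+C|w|^2 .
\]
So $D=\mathfrak D=0$, and equality holds in Lemma \ref{jac}. Away from the origin the field $\mathcal Z$ is locally bounded, and it is locally Lipschitz off the axis, which has codimension $2n$. Near the origin, $\mathcal Zu=O(u^{1-n})$. Hence (\ref{divZ}) integrates to $N\eta_0(B_0(R))=\int W^RC\,d\eta_0$, and we change variables by $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Average $F^r,G^r,W^r$ over $r$ against a smooth probability density with compact support in $(0,R)$. The averages are smooth in $u$. Since $\mathcal A$ and $\Sigma$ are linear in the weights, Proposition \ref{cert} shows that Proposition \ref{parts} applies. Let the density concentrate at $R$. The functions $W^r$ are uniformly $O(|p^h|^{2-N})$, so Lemma \ref{jac} allows us to use dominated convergence. With Lemma \ref{model}, we obtain
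\begin{multline*}
N\eta(B_{x_0}(R))\leq\int_{U\cap U_0}W^R\,C_+|\det dE|\,dp\\
\leq\int_{U_0}W^RS^N\,dp=N\eta_0(B_0(R)).
\end{multline*}

Suppose that equality holds. By Lemma \ref{poly}, $W^R>0$ on the set $U_0^R=U_0\cap\{|p^h|<R\}$. So almost every $p\in U_0^R$ lies in $U$ and gives equality in Lemma \ref{jac}. By continuity, $\Rm^*(\cdot,\gamma_p')\gamma_p'=0$ along $\gamma_p$ for all $p\in U_0^R$. Thus the Jacobi equation (\ref{jacobi}) is the same as on the Heisenberg group. Let $E_0$ be the exponential map of that group. As in Cartan's theorem, the differential of $E\circ E_0^{-1}$ on $E_0(U_0^R)$ is a composition of parallel transports, so it preserves the metric, $\bJ$ and $v_0$. The image of this map has full measure in $B_{x_0}(R)$. Hence $\Rm^*=0$ on the ball.

If equality holds for all $R$, then $\Rm^*=0$ on $M$. By Tanno's classification \cite{Ta}, the universal cover of $M$ is the Heisenberg group. The covering maps $B_0(R)$ onto $B_{x_0}(R)$. A non-trivial deck transformation would make the volume drop for large $R$, so the covering is trivial.
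\end{proof}

\section{Appendix}

This section contains the proof of Lemma \ref{poly}. Every explicit lower bound below is affine in $\eps$, so it is enough to check $\eps=0$ and $\eps=1/4$. Decimal coefficients of polynomials are rounded.

\subsection*{Positivity}
Suppose that $T_0>0$, $T_1,T_2\geq0$, and $T_*:=\frac13T_1+\frac15T_2-\Gamma\geq0$. Then (\ref{series}) gives
\begin{equation}\label{Tform}
T_0+T_1x+T_2\omega-\Gamma\theta^2\geq T_0>0 .
\end{equation}
We bound $\widehat W$ from below by such an expression. Put $\mathcal T=\sum_{k\geq4}\frac{q^k}{k(k-1)}$. The power series of $I_1$ in $q$ has non-negative coefficients, and $I_1,I_2$ increase with $\eps$. Solving the two equations by series gives
\[
I_1\geq\tfrac12q^2+\tfrac{1+2\eps}6q^3+\mathcal T,\qquad I_2\geq I_2|_{\eps=0}=\tfrac7{18}q^3-\tfrac23\mathcal T .
\]
We also have $x\geq\omega$, $c_2\geq1+2x-\omega>0$ and $c_1\geq\frac23(1+2x-\omega)$.

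Let $q\leq5/7$, so that $f=\frac75q^2$. By the preceding bounds,
\begin{multline*}
\frac{c_1I_1+c_2I_2}q\geq2q+\tfrac23q^2+\eps\big(q+\tfrac53q^2\big)\\
+(1-\eps)\big(q+\tfrac13q^2\big)(x-\omega)+\tfrac7{18}q^2(1+2x-\omega).
\end{multline*}
Hence $\widehat W/q$ is at least the left side of (\ref{Tform}), with
\begin{align*}
T_0&=\tfrac45-\tfrac{59}{30}q+\tfrac{37}{18}q^2+\eps\big(-\tfrac{16}5q+\tfrac53q^2\big),\\
T_1&=\tfrac13-\tfrac{53}{30}q+\tfrac{28}9q^2+\eps\big(\tfrac{47}{30}q-\tfrac43q^2\big),\\
T_2&=2+\tfrac16q-\tfrac{31}{18}q^2+\eps\big(\tfrac{12}5q+\tfrac13q^2\big),\qquad\Gamma=(1+2\eps)\big(\tfrac76q-q^2\big),\\
T_*&=\tfrac{23}{45}-\tfrac{31}{18}q+\tfrac{457}{270}q^2+\eps\big(-\tfrac{599}{450}q+\tfrac{73}{45}q^2\big).
\end{align*}
Here $T_2>0$, and the quadratics $T_0,T_1,T_*$ have negative discriminants. The closest cases occur at $\eps=1/4$, where the discriminant is below $7.66-7.91$ for $T_0$ and below $4.23-4.28$ for $T_*$.

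Let $q\geq5/7$, so that $f=q$ and $\dot f=z$. Here $\frac16\leq g\leq0.24$ and $|\dot g|\leq0.04$. With $\tau=-\log z$, the integral formula for $I_1$ gives
\[
I_1\geq q-\tau z+2\eps\big(q-\tau z-\tfrac12\tau^2z\big).
\]
We evaluate this at $q=5/7$ and use that $I_1/q^2$ increases, to get $I_1\geq(0.698+0.517\eps)q^2$. Hence $(4+2\eps)I_1\geq(2.79+3.46\eps)q^2$ and $(2-2\eps)I_1\geq1.24q^2$. Also $I_2\geq0.11$, since this holds at $q=5/7$ and $g\geq\frac16$ afterwards. So $\widehat W$ is at least the left side of (\ref{Tform}), with $\Gamma=(1+2\eps)g$ and
\begin{align*}
T_0&=0.87-3(1+\eps)q+(2.79+3.46\eps)q^2\geq0.05,\\
T_1&=(1+\eps)(q+g)+\dot g-2q+1.24q^2+0.22\geq0.2,\\
T_2&=(2+\eps)q+g-1.24q^2-0.11>0,\\
T_*&=\tfrac{1+8\eps}{15}q-\tfrac{7+25\eps}{15}g+\tfrac13\dot g+\tfrac{2.48}{15}q^2+\tfrac{0.77}{15}\geq0.05 .
\end{align*}
This proves that $\widehat W>0$.

\subsection*{The inequalities (\ref{PQ})}
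Put $u_0=(1+2\eps)f-\dot f+w_0$ and $u_1=(1+2\eps)g-\dot g+w_1$. The formulas for $\sD$ give $\mathcal P=p_0+p_1\omega+p_2x+p_3\theta^2$, where
\begin{align*}
p_1&=2q-3e-u_0,&p_0&=4q+2g-3p_1,\\
p_2&=p_1+2e+4g-u_1-3w_2,&p_3&=2(u_1+w_2-2g).
\end{align*}
If $p_1,p_2\geq0$, then (\ref{series}) gives
\begin{equation}\label{PLK}
\mathcal P\geq p_0+L\theta^2+K\theta^4,\qquad L=\frac{p_1}5+\frac{p_2}3+p_3,\quad K=\frac{p_1}{175}+\frac{p_2}{45}.
\end{equation}
When $p_0>0$, this is non-negative if $L\geq0$ or $L^2\leq4p_0K$. We also have
\begin{equation}\label{DQ}
\frac{(1-\sD)Q}x=(w_0+3w_2)\Big(1+\frac\omega x\Big)+4(e+w_1)-2\varpi(w_1+w_2).
\end{equation}

\emph{Case 1: $q\leq1/2$.} Take $\mu=q(1-9q)_+$ and
\[
(w_0,w_1,w_2)=q\,(T_0,\,T_1,\,T_2-5\Gamma).
\]
Then $\underline W\leq\widehat W$, because $\theta^2\leq5\omega$.

By (\ref{series}), the point $(\omega/x,\varpi)$ lies in the triangle with vertices $(\frac35,3)$, $(0,0)$ and $(\frac35,0)$. At these vertices, (\ref{DQ}) divided by $q$ is as follows.
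\[
\begin{array}{c|c|c}
&\eps=0&\eps=1/4\\\hline
(\frac35,3)&2.213+1.587q-6.867q^2&2.213+2.303q-8.633q^2\\
(0,0)&12.133-31.633q+24.333q^2&12.133-37.817q+31.167q^2\\
(\frac35,0)&16.213-43.013q+31.467q^2&16.213-53.847q+43.2q^2
\end{array}
\]
Each entry is concave or decreasing on $[0,\frac12]$, exceeds $2$ at $q=0$ and $q=\frac19$, and exceeds $0.08$ at $q=\frac12$. This proves the second inequality in (\ref{PQ}).

For the first one, we compute
\begin{align*}
p_0/q&=1-\tfrac{107}{30}q+\tfrac{25}6q^2+\eps\big(-\tfrac65q+5q^2\big),\\
p_1/q&=1+\tfrac{59}{30}q-\tfrac{37}{18}q^2+\eps\big(\tfrac25q-\tfrac53q^2\big),\\
p_2/q&=-1+\tfrac{161}{10}q-15q^2+\eps\big(\tfrac{243}{10}q-\tfrac{88}3q^2\big),\\
p_3/q&=-\tfrac{98}{15}q+\tfrac{79}9q^2+\eps\big(-\tfrac{161}{15}q+14q^2\big).
\end{align*}
On $[\frac19,\frac12]$, the coefficients $p_0,p_1,p_2$ are positive, and we have
\[
\begin{array}{c|c|c}
&\eps=0&\eps=1/4\\\hline
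L/q&-0.1333-0.7733q+3.3667q^2&-0.1333-1.4117q+4.3389q^2\\
K/q&-0.0165+0.3690q-0.3451q^2&-0.0165+0.5046q-0.5104q^2\\
\ell&0.7396-1.4833q&0.6615-1.1583q
\end{array}
\]
where $\ell\leq p_0/q$ is the tangent line of $p_0/q$ at $q=\frac14$. If $q\geq0.41$, then $L\geq0$. On $[\frac19,0.41]$, we have $L/q\geq-0.18$ for $\eps=0$ and $L/q\geq-0.25$ for $\eps=\frac14$. On this interval $\ell K/q$ is a product of positive concave functions, so its minimum is at an endpoint. The minimum exceeds $0.01$ for $\eps=0$ and $0.017$ for $\eps=\frac14$. Since $0.18^2<0.04$ and $0.25^2<0.068$, we get $\mathcal P\geq0$ on $[\frac19,\frac12]$.

On $[0,\frac19]$, the function $q^{-2}\big(\mathcal P-\mu(4-\varpi-x)\big)$ is affine in $q$. We have just treated $q=\frac19$. At $q=0$, it equals
\[
\big(\tfrac{163}{30}-\tfrac65\eps\big)+\big(\tfrac{329}{30}+\tfrac25\eps\big)\omega+\big(\tfrac{71}{10}+\tfrac{243}{10}\eps\big)x-\big(\tfrac{98}{15}+\tfrac{161}{15}\eps\big)\theta^2 .
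\]
As in (\ref{PLK}), this is at least $5.43-1.98\theta^2+0.22\theta^4$ for $\eps=0$, and at least $5.13-2.62\theta^2+0.35\theta^4$ for $\eps=\frac14$. Both have negative discriminant as quadratics in $\theta^2$.

\emph{Case 2: $1/2<q\leq5/7$.} Take $\mu=w_1=w_2=0$ and $w_0=qT_0$. Then $\underline W\leq\widehat W$ by (\ref{Tform}), and (\ref{DQ}) is non-negative. Whenever $w_1=w_2=0$,
\begin{equation}\label{simple}
p_2=p_1+2e+(3-2\eps)g+\dot g,\qquad L=\tfrac8{15}p_1+\tfrac23e+\big(\tfrac{10}3\eps-1\big)g-\tfrac53\dot g .
\end{equation}
The formulas for $p_0$ and $p_1$ in Case 1 still hold, and they give $p_0\geq0.23q$ and $p_1\geq1.2q$. Since $g\geq0.32q$ and $\dot g\geq0$, we get $p_2\geq2q$ and $K\geq0.05q$. Moreover,
\[
L/q\geq0.64-\tfrac{29}9+\tfrac{611}{90}q-4q^2\geq-0.19 .
\]
Since $0.19^2<4(0.23)(0.05)$, we have $\mathcal P\geq0$.

\emph{Case 3: $q>5/7$.} Take $\mu=0$ and $\underline W=0$. Then $e=Q=0$, and
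\[
p_1=1-2\eps q>0,\qquad p_0=q-3z+2g+6\eps q>0 .
\]
By (\ref{simple}) and the bounds on $g$ and $\dot g$, we have $p_2>0$ and
\[
L\geq\tfrac8{15}(1-2\eps)-0.24\big(1-\tfrac{10}3\eps\big)-0.07>0 .
\]
So $\mathcal P\geq0$, and Lemma \ref{poly} is proved. \qed

\end{document}
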